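\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[breaklinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uc}{\mathcal U}
\newcommand{\If}{\mathscr I}
\newcommand{\II}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ch}{ch}

\title{Quantum fields and successive measurements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the measurement framework of Fewster and Verch, two probes coupled to a quantum field in causally ordered regions update its state in the same way whether they are treated in succession or as one probe, as long as the scattering morphism factorises. This theorem is proved here, in its original generality, by writing one element of a tensor product as a finite sum and evaluating a product state on the result. No auxiliary maps or preparatory lemmas are needed.

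The same calculation shows that the factorisation hypothesis is necessary whenever the algebras are separated by their states. The hypothesis is also derived from the time-slice property and a local compatibility condition on the coupled theories. For linearly coupled scalar fields, this replaces the original verification by Green operator identities.
\end{abstract}

\section{Introduction}

This paper concerns the consistency of state updates in the theory of local measurement due to Fewster and Verch~\cite{FV}. In that theory a quantum field, the `system', interacts with a `probe' in a compact part of spacetime. Each probe observable gives rise to a map on system states, called a pre-instrument because it generates instruments in the sense of Davies and Lewis~\cite{DL}. The result that Fewster and Verch identify as the core of their paper, \cite[Thm.~3.5]{FV}, says that the pre-instruments of causally ordered probes compose to give that of the combined probe. It assumes a causal factorisation formula for the dynamics. The result was extended to finitely many observers by Bostelmann, Fewster and Ruep~\cite{BFR}, and is reviewed in~\cite{FVreview}.

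The original proof is a chain of nine equalities. It removes the second probe by a slice map $\eta_{\sigma_2}$, passes to the adjoint of the first scattering morphism, restores the second probe in a different position and then permutes tensor factors. The shortest later proof known to us, in Fewster's lectures~\cite[Thm.~4.2]{Lectures}, has seven equalities. It follows the same route, drawing on an earlier lemma that relates slice maps on two different algebras.

Our proof, in Section~\ref{sec:main}, starts from the combined probe and expands the output of the \emph{later} scattering morphism in elementary tensors. Both sides of the theorem are then the same finite sum. There are four equalities, each read off from the definitions and the hypothesis; the slice maps, the lemma, the adjoints and the permutation all drop out. Expanding in elementary tensors is of course a standard device, and the earlier proofs rest on the same multilinear algebra. What we claim is a more economical argument.

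In applications, most of the labour lies in checking the hypothesis. For linear fields this is done in~\cite[Appx.~D]{FV} by computing the scattering morphism and proving an identity between Green operators. For general theories it is assumed~\cite{BFR,Lectures}, although in the Buchholz--Fredenhagen approach~\cite{BF}, recently applied to measurement by Graham and Rejzner~\cite{GR}, a version of it is among the defining relations. Section~\ref{sec:fact} gives a short model-independent derivation. The method is that of relative Cauchy evolution~\cite{BFV}, and the condition we use makes precise the informal notion of a `merger' of couplings in~\cite[\S 4]{Lectures}. Ruep's thesis~\cite{Ruep} studies the composition of causal interventions in terms of prefactorisation algebras; we have not made a detailed comparison with it and claim no priority for the idea of Section~\ref{sec:fact}. The proof of the main theorem does not depend on that section.

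\section{Preliminaries}

\paragraph{Lorentzian geometry}
Fix a globally hyperbolic spacetime $M$. The causal future and past of a set $S$ are written $J^+(S)$ and $J^-(S)$, and its causal hull is $\ch(S)=J^+(S)\cap J^-(S)$. A \emph{region} is an open set equal to its causal hull. For compact sets we write $K_1\triangleleft K_2$ if $K_2\cap J^-(K_1)=\emptyset$. Thus $K_1$ and $K_2$ are causally disjoint precisely when $K_1\triangleleft K_2$ and $K_2\triangleleft K_1$. Each compact $K$ has `in' and `out' regions $M^-=M\setminus J^+(K)$ and $M^+=M\setminus J^-(K)$, both of which contain Cauchy surfaces of $M$ (see Appendix~\ref{appx:geom}).

\paragraph{Theories and couplings}
A \emph{theory} $\Uc$ consists of a unital $*$-algebra $\Uc(M)$ and unital $*$-subalgebras $\Uc(L)$, increasing with the region $L$. We require the \emph{time-slice property}: $\Uc(L)=\Uc(M)$ if $L$ contains a Cauchy surface of $M$. The further axioms of~\cite{FV} will not be needed. Tensor products are algebraic, as they are in~\cite{FV}, and the tensor product of theories is formed region by region.

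A theory $\Cc$ is a \emph{modification of $\Uc$ within} a compact set $K$ if it comes with isomorphisms $\chi_L:\Uc(L)\to\Cc(L)$, for the regions $L$ disjoint from $\ch(K)$, such that $\chi_L$ extends $\chi_{L'}$ whenever $L'\subset L$. This is the notion of coupling in~\cite[\S 3.1]{FV}, with each local algebra identified with its image in the global one. By the time-slice property, $\tau^\pm=\chi_{M^\pm}$ are isomorphisms from $\Uc(M)$ to $\Cc(M)$. The \emph{scattering morphism} is the automorphism of $\Uc(M)$ given by
\begin{equation}
\Theta=(\tau^-)^{-1}\circ\tau^+ .
\end{equation}

\paragraph{Pre-instruments}
A coupling of a system $\Ac$ to a probe $\Bc$ is a modification of $\Ac\otimes\Bc$. Given a state $\sigma$ of $\Bc(M)$ and an element $B\in\Bc(M)$, the \emph{pre-instrument} $\If_\sigma(B)$ acts on linear functionals $\omega$ on $\Ac(M)$ by
\begin{equation}\label{eq:def}
\If_\sigma(B)(\omega)(A)=(\omega\otimes\sigma)\bigl(\Theta(A\otimes B)\bigr),\qquad A\in\Ac(M).
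\end{equation}
If $\omega$ is a state and $B$ is an effect, the value at $A=\II$ is the probability of observing $B$. When this probability is nonzero, dividing $\If_\sigma(B)(\omega)$ by it gives the \emph{post-selected state}.

\section{Successive measurements}\label{sec:main}

\paragraph{Composition of pre-instruments}
Let the system be coupled to probes $\Bc_1$ and $\Bc_2$ within $K_1$ and $K_2$, with scattering morphisms $\Theta_1$ and $\Theta_2$. Write $\hat\Theta_i$ for the automorphism of $\Ac(M)\otimes\Bc_1(M)\otimes\Bc_2(M)$ that acts as $\Theta_i$ on the system and the $i$th probe, and as the identity on the other probe. Let the combined probe $\Bc_1\otimes\Bc_2$ be coupled to the system within $K_1\cup K_2$, with scattering morphism $\hat\Theta$. \emph{Causal factorisation} is the condition
\begin{equation}\label{eq:fact}
\hat\Theta=\hat\Theta_i\circ\hat\Theta_j\qquad\text{whenever } K_i\triangleleft K_j,\quad \{i,j\}=\{1,2\}.
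\end{equation}
As in~\cite{FV,FVreview}, it is imposed for each admissible causal order.

\begin{theorem}[Fewster and Verch]\label{thm:main}
Assume causal factorisation and let $K_1\triangleleft K_2$. Then, for arbitrary states $\sigma_i$ and elements $B_i$ of $\Bc_i(M)$,
\begin{equation}\label{eq:comp}
\If_{\sigma_1\otimes\sigma_2}(B_1\otimes B_2)=\If_{\sigma_2}(B_2)\circ\If_{\sigma_1}(B_1).
\end{equation}
When $K_1$ and $K_2$ are causally disjoint, both sides also equal $\If_{\sigma_1}(B_1)\circ\If_{\sigma_2}(B_2)$.
\end{theorem}

\begin{proof}
Fix $\omega$ and $A$, put $\omega_1=\If_{\sigma_1}(B_1)(\omega)$, and write $\Theta_2(A\otimes B_2)$ as a finite sum $\sum_k A_k\otimes C_k$. By~\eqref{eq:fact},
\begin{equation}\label{eq:one}
\hat\Theta(A\otimes B_1\otimes B_2)=\hat\Theta_1\Bigl(\sum_k A_k\otimes B_1\otimes C_k\Bigr)=\sum_k\Theta_1(A_k\otimes B_1)\otimes C_k .
\end{equation}
Apply $\omega\otimes\sigma_1\otimes\sigma_2$ and use the definition~\eqref{eq:def}:
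\begin{equation}\label{eq:two}
\If_{\sigma_1\otimes\sigma_2}(B_1\otimes B_2)(\omega)(A)=\sum_k\omega_1(A_k)\,\sigma_2(C_k)=\If_{\sigma_2}(B_2)(\omega_1)(A).
\end{equation}
This is~\eqref{eq:comp}. In the causally disjoint case we also have $K_2\triangleleft K_1$, so the same argument applies with the probes interchanged.
\end{proof}

The middle expression in~\eqref{eq:two} has a direct meaning. Conditioning on the first probe changes $\omega$ to $\omega_1$ but leaves the second probe uncorrelated with the system, so the second coupling receives the product $\omega_1\otimes\sigma_2$.

The statement about post-selected states, \cite[Cor.~3.6]{FV}, follows by normalisation. If the successive probabilities are nonzero, then conditioning on the effect $B_1$ and afterwards on $B_2$ produces a multiple of $\If_{\sigma_2}(B_2)(\omega_1)$. By~\eqref{eq:comp}, conditioning on $B_1\otimes B_2$ produces a multiple of the same functional. Both take the value $1$ at $\II$, so they coincide.

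\paragraph{Necessity of the hypothesis}
An algebra is \emph{separated by its states} if zero is the only element on which every state vanishes. All $C^*$-algebras have this property.

\begin{proposition}\label{prop:converse}
Suppose that $\Ac(M)$, $\Bc_1(M)$ and $\Bc_2(M)$ are separated by their states. If~\eqref{eq:comp} holds for all $\sigma_i$ and $B_i$, then $\hat\Theta=\hat\Theta_1\circ\hat\Theta_2$.
\end{proposition}

\begin{proof}
With $\hat\Theta_1\circ\hat\Theta_2$ in place of $\hat\Theta$, the calculation~\eqref{eq:one}--\eqref{eq:two} needs no hypothesis. Therefore~\eqref{eq:comp} implies that every product state vanishes on
\[
(\hat\Theta-\hat\Theta_1\circ\hat\Theta_2)(A\otimes B_1\otimes B_2),
\]
and it remains to see that product states separate the triple tensor product.

Consider two vector spaces, each with a separating family of linear functionals. Let $X=\sum_k Y_k\otimes Z_k$ with the $Z_k$ linearly independent, and suppose $(\mu\otimes\nu)(X)=0$ for all $\mu$ and $\nu$ in the respective families. Varying $\nu$ gives $\sum_k\mu(Y_k)Z_k=0$, so $\mu(Y_k)=0$ for each $k$. Varying $\mu$ gives $Y_k=0$, and hence $X=0$. Two applications of this fact complete the proof.
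\end{proof}

\section{Causal factorisation}\label{sec:fact}

\subsection{Merged couplings}

Some assumption linking the three couplings is unavoidable, because the uncoupled theory itself qualifies as a modification within $K_1\cup K_2$, with $\hat\Theta=\id$. The natural requirement is that the doubly coupled theory should look like the first coupled theory away from $K_2$, and like the second away from $K_1$.

Let $\Uc$ be any theory. For $i=1,2$, let $\Cc_i$ be a modification of $\Uc$ within $K_i$, with maps $\chi^i_L$, and let $\Cc$ be a modification of $\Uc$ within $K_1\cup K_2$, with maps $\chi_L$. We say that $\Cc$ \emph{merges} $\Cc_1$ and $\Cc_2$ if the following hold.
\begin{itemize}
\item[M1] $\Cc$ is a modification of $\Cc_1$ within $K_2$, with maps $\zeta^1_L$, and a modification of $\Cc_2$ within $K_1$, with maps $\zeta^2_L$.
\item[M2] $\zeta^1_L\circ\chi^1_L=\zeta^2_L\circ\chi^2_L$ for every region $L$ disjoint from $\ch(K_1)\cup\ch(K_2)$, and both sides equal $\chi_L$ if $L$ is disjoint from $\ch(K_1\cup K_2)$.
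\end{itemize}
These conditions are symmetric in the two couplings and mention neither scattering nor causal order.

\begin{proposition}\label{prop:fact}
If $\Cc$ merges $\Cc_1$ and $\Cc_2$, and $K_1\triangleleft K_2$, then their scattering morphisms relative to $\Uc$ obey $\Theta=\Theta_1\circ\Theta_2$.
\end{proposition}

\begin{proof}
Let $M_i^\pm$ and $\tau_i^\pm$ be the regions and isomorphisms belonging to $\Cc_i$, and put $\zeta^1=\zeta^1_{M_2^-}$ and $\zeta^2=\zeta^2_{M_1^+}$. Consider the regions
\[
M^-=M_1^-\cap M_2^-,\qquad M_1^+\cap M_2^-,\qquad M^+=M_1^+\cap M_2^+ .
\]
Each contains a Cauchy surface of $M$, by Lemma~\ref{lem:geom}, so its local algebra in any of the four theories is the global algebra. Restricting an identification map to one of these regions therefore leaves the map unchanged. Applied to the three regions in turn, M2 gives
\begin{equation}
\tau^-=\zeta^1\circ\tau_1^-,\qquad \zeta^1\circ\tau_1^+=\zeta^2\circ\tau_2^-,\qquad \zeta^2\circ\tau_2^+=\tau^+ .
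\end{equation}
Since $\tau_i^-\circ\Theta_i=\tau_i^+$, we obtain
\begin{equation}
\tau^-\circ\Theta_1\circ\Theta_2=\zeta^1\circ\tau_1^+\circ\Theta_2=\zeta^2\circ\tau_2^-\circ\Theta_2=\zeta^2\circ\tau_2^+=\tau^+ ,
\end{equation}
and the result follows on composing with $(\tau^-)^{-1}$.
\end{proof}

To apply this to measurements, take $\Uc=\Ac\otimes\Bc_1\otimes\Bc_2$. Let $\Cc_i$ be the $i$th coupled theory tensored with the other probe, on which the identification maps act trivially. The scattering morphism of $\Cc_i$ is then $\hat\Theta_i$. Consequently, \eqref{eq:fact} and the conclusions of Theorem~\ref{thm:main} hold whenever the doubly coupled theory merges $\Cc_1$ and $\Cc_2$.

\subsection{A specific model}

Let $V$ be a smooth function on $M$ with values in the real symmetric $n\times n$ matrices. The operator $\Box+V$ is normally hyperbolic and formally self-adjoint. Its quantisation is a theory $\Uc_V$ in which $\Uc_V(L)$ is generated by the unit and the smeared fields $\Xi_V(F)$, $F\in C_0^\infty(L;\mathbb C^n)$, subject to linearity, hermiticity, the field equation and the canonical commutation relations. We use three standard properties of this construction (see~\cite[Chs.~3--4]{BGP} and~\cite{FV15}), which are already needed to define the model with one probe:
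\begin{enumerate}
\item $\Uc_V$ has the time-slice property;
\item $\Uc_{V\oplus V'}=\Uc_V\otimes\Uc_{V'}$ under the obvious identification of generators;
\item if $V=V'$ on a region $L$, then $\Xi_V(F)\mapsto\Xi_{V'}(F)$, for $F$ supported in $L$, extends to an isomorphism $\Uc_V(L)\to\Uc_{V'}(L)$.
\end{enumerate}
The model of~\cite{FV} with two probes has
\begin{equation}
V=\begin{pmatrix} m^2&\rho_1&\rho_2\\ \rho_1&m_1^2&0\\ \rho_2&0&m_2^2\end{pmatrix},
\end{equation}
where $\rho_i$ is real, smooth and supported in $K_i$. Set $\Cc=\Uc_V$, and obtain $\Cc_1$, $\Cc_2$ and $\Uc$ by switching off $\rho_2$, $\rho_1$ and both functions, respectively. By property~2, these last three theories are the tensor products described above. Property~3 supplies all the identification maps, so M1 holds. Each of these maps sends the generator labelled by $F$ to the generator labelled by $F$, so M2 holds as well. Proposition~\ref{prop:fact} now gives causal factorisation for couplings of any strength, without computing a scattering morphism.

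\section{Conclusions}

We have proved the composition theorem of Fewster and Verch by the two lines~\eqref{eq:one} and~\eqref{eq:two}. They use nothing about the scattering morphisms beyond linearity and factorisation. For algebras separated by their states, the composition law is in fact equivalent to factorisation. Spacetime geometry enters only when factorisation is established, through the existence of a Cauchy surface between the coupling regions. We have not addressed whether every pair of couplings admits a merger; for self-interacting fields this is part of the problem of constructing the coupled theories.

\appendix
\section{Cauchy surfaces between coupling regions}\label{appx:geom}

The following fact is well known; we include a proof for completeness. It uses these standard properties of globally hyperbolic spacetimes~\cite{ONeill,Geroch,BGP}. For compact $K$ and $K'$, the sets $J^\pm(K)$ are closed and $J^+(K)\cap J^-(K')$ is compact. No future- or past-inextendible causal curve is contained in a compact set. Every region is itself globally hyperbolic and so has a Cauchy surface, that is, a subset met exactly once by each timelike curve that is inextendible in the region.

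\begin{lemma}\label{lem:geom}
Let $K_1\triangleleft K_2$ be compact and possibly empty. Then $N=M\setminus(J^-(K_1)\cup J^+(K_2))$ is a region containing a Cauchy surface of $M$.
\end{lemma}

\begin{proof}
The sets $J^-(K_1)$ and $J^+(K_2)$ are closed, and they are disjoint because $K_1\triangleleft K_2$. A causal curve that meets the first has its past endpoint there, and one that meets the second has its future endpoint there. So $N$ is a region. Let $\Sigma$ be a Cauchy surface of $N$, and let $\gamma:\mathbb R\to M$ be an inextendible future-directed timelike curve.

The curve cannot lie wholly in $J^-(K_1)$, for then $\gamma([0,\infty))$ would lie in the compact set $J^+(\gamma(0))\cap J^-(K_1)$. Similarly, it cannot lie wholly in $J^+(K_2)$. Being connected, it must meet $N$. As $N$ is a region, $I=\gamma^{-1}(N)$ is an open interval. At a finite end of $I$ the curve tends to a point outside $N$, and at an infinite end it has no limit. Hence $\gamma|_I$ is inextendible in $N$, so $\gamma$ meets $\Sigma$ exactly once.
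\end{proof}

Taking one of the two sets to be empty gives the corresponding statement for the `in' and `out' regions of any compact set.

\end{document}
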